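\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The existence of static and Euclidean wormholes with many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 3$ and every $k\ge 4$ we construct complete, smooth solutions of $\ric=-\kappa\, d\phi\otimes d\phi$ in dimension $n$ with exactly $k$ asymptotically Euclidean ends. We first attach small Ellis--Bronnikov necks to Euclidean space at finitely many points, and then show that the result can be corrected to an exact solution when the necks sit near a symmetric equilibrium of electric charges. This gives static multi-wormholes which are free of struts and ring singularities and, in dimension four, Euclidean axion wormholes with $k$ boundaries.
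\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that a smooth wormhole supported by a single massless field can join more than two asymptotically flat regions. Throughout, $n\ge3$ and $\kappa=\frac{4(n-1)}{n-2}$. The value of $\kappa>0$ only fixes the normalization of $\phi$.

\begin{defn}\label{defn-w}
A wormhole with $k$ ends is a complete, connected, smooth Riemannian manifold $(M^n,g)$ with a nonconstant function $\phi$ satisfying
\begin{equation}\label{eqn-main}
\ric=-\kappa\, d\phi\otimes d\phi,\qquad \Delta\phi=0,
\end{equation}
such that the complement of a compact set consists of $k$ asymptotically Euclidean ends, along each of which $\phi$ has a limit. Asymptotically Euclidean means that $\partial^i(g-dx^2)=O(|x|^{-\mu-i})$ for $i\le2$ and some $\mu>\frac{n-2}2$.
\end{defn}

The maximum principle excludes $k=1$. For $k=2$ there is the rotationally symmetric solution
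\begin{equation}\label{eqn-neck}
N=\R^n\setminus\{0\},\qquad g_0=\big(1+|y|^{4-2n}\big)^{\frac2{n-2}}dy^2,\qquad \phi_0=\arctan |y|^{2-n},
\end{equation}
which we will call the neck. It was found by Ellis \cite{El} and Bronnikov \cite{Br} for $n=3$, and by Giddings and Strominger \cite{GS} for $n=4$. Yazadjiev \cite{Ya} used the positive mass theorem to prove its uniqueness among solutions with two ends, under a condition on the limits of $\phi$. See \cite{Ro} for higher dimensions.

The search for solutions with several necks goes back to Cl\'ement \cite{C1}. In dimension three one can superpose necks along an axis by Weyl's method \cite{C1}, \cite{EKS}, but the resulting metrics are singular. In \cite{C2} it is shown that conical struts appear except in very special configurations with an odd number of centers, and that the maximally extended superposition is never asymptotically locally flat in all of its sheets. This left open whether there is a regular solution with more than two ends. We know of no earlier example in any dimension.

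\begin{rem}\label{rem-phys}
(i) Let $(M,g,\phi)$ solve \eqref{eqn-main} and let $a\in\R$. By the standard reduction of the static equations,
$$\hat g=-e^{2a\phi}dt^2+e^{-\frac{2a\phi}{n-2}}g,\qquad \Theta=\Big(\kappa+\tfrac{n-1}{n-2}\,a^2\Big)^{1/2}\phi$$
solve the Einstein equations with a phantom scalar field, $\ric_{\hat g}=-d\Theta\otimes d\Theta$, $\Box_{\hat g}\Theta=0$. If $g$ is complete and $\phi$ is bounded, then $\hat g$ is geodesically complete, since conservation of energy bounds the spatial speed of each geodesic.

(ii) If $M$ is oriented and $F=\sqrt\kappa\,{*d\phi}$, then \eqref{eqn-main} becomes
$$dF=d{*F}=0,\qquad \ric(X,Y)=\langle \iota_XF,\iota_YF\rangle-|F|^2g(X,Y).$$
These are the equations of Euclidean axion gravity \cite{GS}. We refer to \cite{HMS} for the role of their solutions in quantum gravity.
\end{rem}

Our main result is the following.

\begin{thm}[Wormholes with many ends]\label{thm-main}
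For every $n\ge3$ and every $k\ge4$ there exists an $n$-dimensional wormhole with $k$ ends, diffeomorphic to $S^n$ with $k$ points removed.
\end{thm}

To describe these solutions, write $k=m+2$ with $m\ge2$. Let $x_0=0$, and let $x_1=e_1,x_2,\dots,x_m$ be the $m$-th roots of unity in $\R^2\times\{0\}\subset\R^n$. Place the charge $q_0=-\tau$ at $x_0$ and the charges $q_j=1$ at the other points, and set
$$V=\sum_{j=0}^mq_j|x-x_j|^{2-n},\qquad \tau_*=\frac12\sum_{j=2}^m|x_1-x_j|^{2-n},\qquad \e_j=|q_j|^{\frac1{n-2}}\e .$$
The charges are in equilibrium exactly when $\tau=\tau_*$. The configuration is invariant under $G=D_m\times O(n-2)$, where $D_m\subset O(2)$ is the dihedral group of order $2m$. Theorem \ref{thm-main} is contained in the next statement.

\begin{prop}[Gluing necks at an equilibrium]\label{prop-glue}
For every sufficiently small $\e>0$ there are $\tau=\tau_*+O(\e^{n-2})$ and a $G$-invariant wormhole $(g,\phi)$ with $m+2$ ends on $M=\R^n\setminus\{x_0,\dots,x_m\}$. As $\e\to0$, we have:
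\begin{enumerate}[i.]
\item $g\to dx^2$ and $\e^{2-n}\phi-V\to0$ in $C^3_{\rm loc}(M)$;
\item in the coordinate $y_j=(x-x_j)/\e_j$, the pair $(\e_j^{-2}g,\ \operatorname{sign}(q_j)\,\phi)$ converges to $(g_0,\phi_0)$ in $C^3_{\rm loc}(N)$.
\end{enumerate}
\end{prop}

Together with Remark \ref{rem-phys}, this gives:

\begin{cor}
For every $k\ge4$ and every spacetime dimension at least four, the Einstein equations with a massless phantom scalar field have static, geodesically complete solutions with $k$ asymptotically flat ends. For every $k\ge4$, four-dimensional Euclidean axion gravity has smooth solutions with $k$ asymptotically Euclidean boundaries.
\end{cor}

Our method does not decide the case $k=3$, since two charges are never in equilibrium.

Several of our tools are borrowed. The approximate solution is the ansatz of Brill and Lindquist \cite{BL}, with nearly imaginary masses. Placing small necks at an equilibrium of forces is the idea of Traizet's construction of minimal surfaces \cite{Tr}. We work in the Bianchi gauge and solve modulo an obstruction space, as in Biquard's desingularization of Einstein metrics \cite{Bi}. The separation of variables on the neck follows \cite{RW} and \cite{KI}.

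\section{Conformally flat approximate solutions}\label{sec-app}

In this section we will solve \eqref{eqn-main} up to a small trace-free error. We write $\odot$ for the symmetric product, and $T^\circ$ for the trace-free part of a tensor $T$. For complex functions on a domain of $\R^n$, define the real symmetric bilinear expression
$$Q(\Phi,\Psi)=\re\Big[\tfrac{2n}{n-2}\,d\Phi\odot d\overline\Psi-\overline\Phi\, D^2\Psi-\overline\Psi\, D^2\Phi\Big]^\circ .$$

\begin{lem}\label{lem-conf}
Let $\Phi=we^{i\phi}$ be harmonic with $w>0$, and let $g=w^{\frac4{n-2}}dx^2$. Then
$$\Delta_g\phi=0,\qquad \ric_g+\kappa\,d\phi\otimes d\phi=|\Phi|^{-2}Q(\Phi,\Phi).$$
The right hand side vanishes if $\Phi=a(1+iq|x|^{2-n})$ with $a\in\mathbb C\setminus\{0\}$ and $q\in\R$.
\end{lem}

\begin{proof}
Harmonicity means that $\dv(w^2D\phi)=0$ and $\Delta w=w|D\phi|^2$. The first equation says $\Delta_g\phi=0$. The second gives $R_g=-\kappa|d\phi|_g^2$, so $\ric_g+\kappa\,d\phi\otimes d\phi$ is trace-free. The formula now follows from
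$$\ric_g^\circ=\Big[\tfrac{2n}{n-2}\,w^{-2}dw\otimes dw-2w^{-1}D^2w\Big]^\circ,$$
$$\re(d\Phi\odot d\overline\Phi)=dw\otimes dw+w^2d\phi\otimes d\phi,\qquad \re(\overline\Phi D^2\Phi)=wD^2w-w^2d\phi\otimes d\phi .$$
For the last assertion, use $D^2r^{2-n}=(n-2)r^{-n}(n\,dr^2-dx^2)$, where $r=|x|$.
\end{proof}

In particular, \eqref{eqn-neck} is a solution. The inversion $y\mapsto y/|y|^2$ is an isometry of $g_0$ which exchanges its two ends.

From now on $\tau\in[\tau_*/2,2\tau_*]$, and all constants are independent of $\tau$ and $\e$. Let $r_j=|x-x_j|$, and fix $r_*>0$ so that the balls $\{r_j\le4r_*\}$ are disjoint. For small $\e$, the linear system
$$c_j=iq_j\e^{n-2}a_j,\qquad a_j=1+\sum_{l\ne j}c_l|x_j-x_l|^{2-n}\qquad(0\le j\le m)$$
has a unique solution, and $c_j=iq_j\e^{n-2}+O(\e^{2n-4})$. We set $\Phi=1+\sum_jc_jr_j^{2-n}$. On $\{r_j\le4r_*\}$ we can write
\begin{equation}\label{eqn-split}
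\Phi=\Phi_j+\Psi_j,\qquad \Phi_j=a_j\big(1+iq_j\e^{n-2}r_j^{2-n}\big),\qquad \Psi_j(x_j)=0.
\end{equation}
Here $\Psi_j$ is smooth, and $\Psi_j=O(\e^{n-2})$, $\re\Psi_j=O(\e^{2n-4})$ with all derivatives. Thus $|\Phi|$ is comparable to $1+(\e/r_j)^{n-2}$ on these balls, and it is close to $1$ elsewhere. As $M$ is simply connected, we may define
$$g_\e=|\Phi|^{\frac4{n-2}}dx^2,\qquad \phi_\e=\arg\Phi,\qquad \phi_\e(\infty)=0 .$$
This pair is $G$-invariant. The metric $g_\e$ is complete and has $m+2$ asymptotically Euclidean ends, one at infinity and one at each $x_j$ (invert about $x_j$). The convergence statements of Proposition \ref{prop-glue} hold for $(g_\e,\phi_\e)$, in every $C^l_{\rm loc}$. We will compare $g_\e$ with the exact neck metric $g^j=|\Phi_j|^{\frac4{n-2}}dx^2$.

We next introduce weighted spaces. Let $\rho$ be a smooth $G$-invariant function which equals $r_j+\e^2/r_j$ on $\{r_j\le4r_*\}$ and is comparable to $1+|x|$ elsewhere. Balls of radius $c\rho$ have uniformly bounded geometry after rescaling by $\rho$. Fix $\alpha\in(0,1)$, and let $C^{l,\alpha}_a$ be the space with the norm
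$$\|T\|_{l,a}=\sum_{i\le l}\sup\rho^{a+i}|\nabla^iT|+\sup\rho^{a+l+\alpha}[\nabla^lT]_\alpha ,$$
computed with $g_\e$, where the H\"older seminorm is taken on these balls. On $N$ we use the same notation, with $g_0$ and $\rho=|y|+|y|^{-1}$. We fix the weight
\begin{equation}\label{eqn-mu}
\mu=n-\tfrac94,\qquad\text{so that}\qquad \max\Big\{n-3,\ \frac{n-2}2\Big\}<\mu<n-2 .
\end{equation}

\begin{lem}\label{lem-err}
We have $\|\ric_{g_\e}+\kappa\,d\phi_\e\otimes d\phi_\e\|_{1,\mu+2}\le C\e^{2n-4}$. Moreover, $\|g_\e-g^j\|_{3,\mu}\le C\e^{2n-4}$ on $\{r_j\le3r_*\}$.
\end{lem}

\begin{proof}
We give the pointwise bounds. Each derivative costs a factor $\rho^{-1}$.

Since $\re c_j=O(\e^{2n-4})$, away from the balls we have $Q(\Phi,\Phi)=O(\e^{2n-4}\rho^{-n})$. This suffices because $\mu+2<n$.

On the $j$-th ball, $Q(\Phi_j,\Phi_j)=0$ and $|\Psi_j|\le C\e^{n-2}r_j$. Also $\operatorname{Im}a_j=O(\e^{n-2})$, so $\re(\overline a_j\Psi_j)=O(\e^{2n-4})$ with all derivatives. By \eqref{eqn-split},
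$$|Q(\Phi,\Phi)|_{dx^2}\le C\e^{2n-4}r_j^{1-n},\qquad \big||\Phi|^2-|\Phi_j|^2\big|\le C\e^{2n-4}r_j^{3-n}.$$
Where $r_j\ge\e$, the two tensors in the statement are therefore $O(\e^{2n-4}\rho^{1-n})$ and $O(\e^{2n-4}\rho^{3-n})$. Where $r_j\le\e$, they are $O(\e^{2n-2}\rho^{-n-1})$ and $O(\e^{2n-2}\rho^{1-n})$. In both regions the lemma follows from $n-3<\mu<n-2$.
\end{proof}

We will use the following standard fact (see \cite{Ba} and \cite[Section 9]{LP}). On an asymptotically Euclidean manifold, for $0<\mu<n-2$, the operator $\nabla^*\nabla:C^{l+2,\alpha}_\mu\to C^{l,\alpha}_{\mu+2}$ is an isomorphism on each tensor bundle. Terms of order one and zero, whose coefficients decay at rates faster than $\rho^{-1}$ and $\rho^{-2}$, are compact perturbations. The perturbed operator therefore has index zero. If it commutes with a compact group of isometries, the same is true on invariant sections.

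Finally, we fix the gauge. Let $\delta^*_g$ be the symmetrized covariant derivative on $1$-forms, and put
$$\beta_g(h)=-\dv_gh+\tfrac12\,d\tr_gh,\qquad P_g=\nabla^*\nabla-\ric_g .$$
We identify vector fields with $1$-forms. Then
\begin{equation}\label{eqn-bianchi}
2\beta_g\delta_g^*=P_g,\qquad \beta_g(\ric_g+\kappa\,d\phi\otimes d\phi)=-\kappa\,(\Delta_g\phi)\,d\phi .
\end{equation}
Given a background pair $(\bar g,\bar\phi)$, we consider the operator
$$\mathcal P(g,\phi)=\big(\ric_g+\kappa\,d\phi\otimes d\phi+\delta_g^*\beta_{\bar g}(g),\ \Delta_g\phi\big).$$
Recall that $D\ric(h)=\frac12\Delta_Lh-\delta^*\beta(h)$, where $\Delta_L$ is the Lichnerowicz Laplacian. Hence the linearization of $\mathcal P$ at the background is $(h,\psi)\mapsto(\frac12\nabla^*\nabla h,\Delta\psi)$, plus lower order terms whose coefficients are linear in the curvature, $d\bar\phi$ and $\nabla d\bar\phi$. We denote it by $\mathcal L_0$ on the neck and by $\mathcal L_\e$ at $(g_\e,\phi_\e)$.

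\section{The linearized equation on the neck}\label{sec-neck}

Our aim in this section is to control the decaying solutions of $\mathcal L_0$. We write $P=P_{g_0}$ and $\beta=\beta_{g_0}$, and we begin with the gauge operator.

\begin{lem}\label{lem-P}
If $PX=0$ and $|X|=o(\rho)$, then on each end $X$ is a constant vector up to an error $O(\rho^{-\mu})$. Every pair of constant vectors occurs for exactly one such $X$.
\end{lem}

\begin{proof}
On each end $g_0-dy^2=O(\rho^{4-2n})$. Hence the Euclidean Laplacian of each component of $X$ is $O(\rho^{3-2n})$, which is $O(\rho^{-\mu-2})$. After subtracting a function of size $O(\rho^{-\mu})$, each component is harmonic and sublinear, and this gives the expansion. Since $\ric\le0$, the function $|X|^2$ is subharmonic, so $X$ is determined by its limits. In particular $P:C^{2,\alpha}_\mu\to C^{0,\alpha}_{\mu+2}$ is injective, hence onto. Correcting a field which is constant on each end gives existence.
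\end{proof}

Let $\Gamma_0=G$ and $\Gamma_1=O(1)\times O(n-2)$ be the stabilizers of $x_0$ and $x_1$ in $G$. Neither group fixes a nonzero element of $\mathfrak{so}(n)$. The vectors fixed by $\Gamma_1$ are the multiples of $e_1$, and $\Gamma_0$ fixes no nonzero vector.

Let $X_+$ be the field of Lemma \ref{lem-P} which tends to $e_1$ as $y\to\infty$ and to $0$ on the other end. Let $X_-$ be its image under the inversion. A Killing field of $g_0$ preserves $|\ric|$, so it is a rotation, and it is unbounded unless it vanishes. Therefore the tensors $\delta^*X_\pm-\frac12(\dv X_\pm)g_0$ are linearly independent. It follows that there are smooth, compactly supported, $\Gamma_1$-invariant symmetric tensors $Z_\pm$ with
\begin{equation}\label{eqn-dual}
\int_N\langle X_a,\beta(Z_b)\rangle=\int_N\big\langle\delta^*X_a-\tfrac12(\dv X_a)g_0,\ Z_b\big\rangle=\delta_{ab},\qquad a,b\in\{+,-\}.
\end{equation}
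Fix a smooth radial function $\chi(y)$ which equals $1$ near $y=0$ and vanishes for $|y|\ge1$.

\begin{prop}\label{prop-ker}
Let $j\in\{0,1\}$. Suppose that $h,\psi\in C^{3,\alpha}_\mu(N)$ are $\Gamma_j$-invariant, that $\sigma\in\R$, and that
\begin{equation}\label{eqn-lin}
\mathcal L_0(h,\psi+\sigma\chi)=(\lambda_+Z_++\lambda_-Z_-,\ 0),
\end{equation}
where $\lambda_\pm=0$ if $j=0$. Then $\lambda_\pm=0$. The space of solutions $(h,\psi+\sigma\chi)$ has dimension at most $1$ if $j=0$, and at most $3$ if $j=1$.
\end{prop}

\begin{proof}
The solution is smooth, with weighted bounds on all derivatives. Let $B=\beta(h)$. Applying $\beta$ to the first component of \eqref{eqn-lin}, and using \eqref{eqn-bianchi} and its linearization, we obtain
$$PB=2\lambda_+\beta(Z_+)+2\lambda_-\beta(Z_-).$$
We pair this with $X_\pm$ and integrate by parts. Since $B=O(\rho^{-\mu-1})$, the boundary terms are $O(\rho^{n-3-\mu})$, and they tend to zero. By \eqref{eqn-dual} we get $\lambda_\pm=0$, and then $B=0$ by Lemma \ref{lem-P}. Hence $U=(h,\psi+\sigma\chi)$ solves the linearization of \eqref{eqn-main}. We call $U$ \emph{trivial, generated by $X$}, if $U=(L_Xg_0,X\phi_0)$. In that case $PX=B=0$.

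Let $p=n-1$. After a constant rescaling, which does not affect the statement, we have $g_0=ds^2+r(s)^2g_S$ on $\R\times S^p$, with $r\ge r(0)=1$ and
\begin{equation}\label{eqn-bg}
\dot r^2=1-r^{2-2p},\qquad \ddot r=(p-1)r^{1-2p},\qquad \kappa\dot\phi_0^2=p(p-1)r^{-2p}.
\end{equation}
Put $H=\dot r/r$. For a metric with lapse $\mathcal N$, slice metric $\gamma$, unit normal $\nu$ and shape operator $A=\nabla\nu$, equation \eqref{eqn-main} gives
\begin{align}
\dv_\gamma A-d\tr A&=-\kappa\,\phi_\nu\,d_\gamma\phi,\label{eqn-cod}\\
(\tr A)^2-|A|^2-R_\gamma&=-\kappa\big(\phi_\nu^2-|d_\gamma\phi|^2\big),\label{eqn-gau}\\
\ric_\gamma-\mathcal N^{-1}\nabla^2_\gamma\mathcal N-\mathcal N^{-1}\dot A-(\tr A)A&=-\kappa\,d_\gamma\phi\otimes d_\gamma\phi .\label{eqn-tan}
\end{align}
The last equation is an identity of endomorphisms, and it is written for zero shift.

We expand $U$ in scalar, vector and tensor harmonics on $S^p$, as in \cite{KI}. The equations commute with $O(n)$. Hence each mode of $U$ solves them, satisfies $\beta(h)=0$, and has the same decay as $U$. By Lemma \ref{lem-P}, a sublinear solution of $PX=0$ is of scalar type and of degree one. This has the following consequence.

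\smallskip
$(*)$ \emph{A mode which is not scalar of degree one vanishes, if it is trivial and generated by a sublinear field of its own type.}
\smallskip

\emph{Tensor modes.} Here $h=r^2f(s)T$, where $T$ is trace-free and divergence-free, and $\nabla^*\nabla T=\Lambda T$ with $\Lambda\ge0$. Equation \eqref{eqn-tan} gives $\ddot f+pH\dot f=(\Lambda+2)r^{-2}f$. Since $f\to0$ on both ends, $f=0$.

\emph{Vector modes.} Here $h=2b\,ds\odot W+2r^2f\,\delta^*W$, where $W$ is a coclosed eigenform. The modes for which $W$ is a Killing field are absent, because $\Gamma_j$ fixes no element of $\mathfrak{so}(n)$ other than $0$. For the others, $\dv\delta^*W\neq0$. Subtracting the trivial solution generated by $fW$, which has length $O(r^{1-\mu})$, we may assume $f=0$. The variation of $A$ is then $-r^{-2}b\,\delta^*W$, and \eqref{eqn-cod} gives $b=0$. The mode vanishes by $(*)$.

\emph{Scalar modes.} Let $\Delta_SY=-LY$. The mode consists of a function $\xi(s)Y$ and a tensor
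$$h=2uY\,ds^2+2b\,ds\odot dY+2r^2\big(\zeta Yg_S+E\,(\nabla^2Y)^\circ\big).$$
For $X=f_1Y\partial_s+f_2\nabla^SY$ we have
\begin{equation}\label{eqn-lie}
L_Xg_0=2\dot f_1Y\,ds^2+2(f_1+r^2\dot f_2)\,ds\odot dY+2r^2\big(Hf_1Yg_S+f_2\nabla^2Y\big).
\end{equation}
When $b=E=0$, the variation of $A$ is $(\dot\zeta-Hu)Y\,\mathrm{Id}$, and that of $R_\gamma$ is $2(p-1)(L-p)r^{-2}\zeta Y$. So \eqref{eqn-cod}, \eqref{eqn-gau} and the trace-free part of \eqref{eqn-tan} become
\begin{align}
(p-1)(\dot\zeta-Hu)&=\kappa\dot\phi_0\,\xi&&\text{if }L>0,\label{eqn-s1}\\
pH(\dot\zeta-Hu)-(L-p)r^{-2}\zeta&=-\tfrac{\kappa}{p-1}\,\dot\phi_0(\dot\xi-\dot\phi_0u),\label{eqn-s2}\\
u&=-(p-2)\zeta&&\text{if }L>p.\label{eqn-s3}
\end{align}

\begin{claim}
The scalar modes of degree at least two vanish.
\end{claim}

\begin{proof}
We subtract the trivial solution with $f_2=E$ and $f_1=b-r^2\dot E$. It is generated by a field of length $O(r^{1-\mu})$. After this, $b=E=0$ and we still have $\zeta=O(r^{-\mu})$. Let $z=r^{p-2}\zeta$, which tends to $0$ on both ends since $\mu>n-3$.

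By \eqref{eqn-s1} and \eqref{eqn-s3}, $\kappa\dot\phi_0\xi=(p-1)r^{2-p}\dot z$. Since $r^p\dot\phi_0$ is constant, it follows that $\kappa\dot\phi_0\dot\xi=(p-1)r^{-p}(r^2\dot z)^{\textstyle\cdot}$. Substituting into \eqref{eqn-s2} we find
$$\mathcal Dz:=(r^{p+2}\dot z)^{\textstyle\cdot}-\big[(L-p)r^p-p(p-2)r^{2-p}\big]z=0 .$$
By \eqref{eqn-bg} we have $\mathcal D(r^{-p})=-L$, and clearly $\mathcal D1\le p(p-2)$. Hence $z_*=1+p\,r^{-p}$ satisfies $\mathcal Dz_*<0$. The quotient $z/z_*$ tends to zero on both ends, and it can have neither a positive maximum nor a negative minimum. So $z=0$, and then $\zeta=u=\xi=0$. The claim follows from $(*)$.
\end{proof}

In degree one we have $L=p$ and $\nabla^2Y=-Yg_S$. We subtract the trivial solution with $f_1=\xi/\dot\phi_0$ and $r^2\dot f_2=b-f_1$, so that $\xi=b=0$. Then \eqref{eqn-s1} and \eqref{eqn-s2} give $u=0$ and $\dot\zeta=0$. What remains is trivial, with $f_1=0$ and $f_2$ constant.

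The original mode is therefore trivial. If $(f_1,f_2)$ generates it, then \eqref{eqn-lie} shows that $\dot f_1$ and $Hf_1-f_2$ are $O(r^{-\mu})$. So the generating field is sublinear. By Lemma \ref{lem-P} and the symmetry, these modes contribute at most two dimensions when $j=1$, and none when $j=0$.

In degree zero we again arrange that $\xi=0$. The equation $\Delta\phi=0$ says that $u-p\zeta$ is constant. The scaling solution $(2g_0,0)$ has $u=\zeta=1$, so after subtracting a multiple of it we have $u=p\zeta$. Since $H^2+r^{-2p}=r^{-2}$, equation \eqref{eqn-s2} becomes $H\dot\zeta=(p-1)r^{-2}\zeta$. Its smooth solutions are the multiples of $r^{p-1}\dot r$. These are the multiples of the trivial solution generated by $\dot\phi_0^{-1}\partial_s$, minus the constant $(0,1)$. Thus the original mode has the form
$$(L_Xg_0+2c\,g_0,\ X\phi_0+c'),\qquad X=f_1\partial_s .$$
If $c=0$, then $Hf_1=O(r^{-\mu})$, so $X$ is sublinear and $PX=0$. This forces $X=0$. Then $c'=0$ as well, because $\psi+\sigma\chi\to0$ as $y\to\infty$. Hence degree zero contributes at most one dimension, and the proposition is proved.
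\end{proof}

By Proposition \ref{prop-ker}, we can fix one linear functional for $j=0$, and three for $j=1$, such that the only solution of \eqref{eqn-lin} annihilated by them is zero. We take them to be integrals of $(h,\psi+\sigma\chi)$ against smooth compactly supported sections, and we call them the \emph{normalizing functionals}.

\section{Solving up to the obstruction}\label{sec-sol}

In this section we will correct $(g_\e,\phi_\e)$ so that only multiples of $Z_\pm$ are left over. Let $\chi_j=\chi(y_j)$. Let $Z^\e_\pm$ be the $G$-invariant tensor which equals $y_1^*Z_\pm$ near $x_1$ and is supported near $x_1,\dots,x_m$.

Consider $G$-invariant tuples $U=(h,\psi,\sigma_0,\sigma_1,\lambda_+,\lambda_-)$ with $h,\psi\in C^{3,\alpha}_\mu(M)$ and real $\sigma_j,\lambda_\pm$. We write
$$\tilde\psi=\psi+\sigma_0\chi_0+\sigma_1\sum_{j\ge1}\chi_j,\qquad Z_\lambda=\lambda_+Z^\e_++\lambda_-Z^\e_-,$$
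$$\|U\|=\|h\|_{3,\mu}+\|\psi\|_{3,\mu}+\e^\mu\big(|\sigma|+|\lambda|\big).$$
Let $\mathcal X$ be the space of those $U$ for which, in the coordinates $y_j$ with $j=0,1$, the pair $(\e_j^{-2}h,\ \operatorname{sign}(q_j)\tilde\psi)$ is annihilated by the normalizing functionals. Let $\mathcal Y$ be the space of $G$-invariant pairs in $C^{1,\alpha}_{\mu+2}(M)$.

\begin{prop}\label{prop-inv}
For small $\e$, the map $\mathbb L U=\mathcal L_\e(h,\tilde\psi)-(Z_\lambda,0)$ is an isomorphism from $\mathcal X$ to $\mathcal Y$, and $\|U\|\le C\|\mathbb LU\|_{1,\mu+2}$. Moreover,
\begin{equation}\label{eqn-Pest}
\|B\|_{2,\mu}\le C\|P_{g_\e}B\|_{0,\mu+2}\qquad\text{for all }B\in C^{2,\alpha}_\mu(M).
\end{equation}
\end{prop}

\begin{proof}
We have added four unknowns and four constraints to an operator of index zero. So it suffices to prove the estimates. Suppose that, along a sequence $\e\to0$, we have $\|U\|=1$ and $\|\mathbb LU\|_{1,\mu+2}\to0$.

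In the coordinates $y_j$, a subsequence of $\e^\mu U$, with $h$ multiplied by $\e_j^{-2}$, converges locally on $N$. Up to the sign of the scalar part, the limit solves \eqref{eqn-lin}, lies in the spaces of Proposition \ref{prop-ker}, and is annihilated by the normalizing functionals. Hence it is zero. This shows that $\e^\mu(|\sigma|+|\lambda|)\to0$, and that $\rho^\mu|(h,\psi)|\to0$ uniformly on $\{\rho\le R\e\}$ for every fixed $R$.

By the Schauder estimates, there are points $P_\e\in M$ at which $\rho^\mu|(h,\psi)|\ge c>0$. By the previous step, $\rho(P_\e)/\e\to\infty$. We rescale lengths by $\rho(P_\e)^{-1}$ and multiply $(h,\psi)$ by $\rho(P_\e)^\mu$. A subsequence of the pointed manifolds converges to flat $\R^n\setminus S$, where $S$ is either a single point or a dilate of $\{x_0,\dots,x_m\}$. The rescaled forms $d\phi_\e$ tend to zero with their derivatives.

The components of the limit of $(h,\psi)$ are therefore harmonic on $\R^n\setminus S$. They are bounded by $C\operatorname{dist}(\cdot,S)^{-\mu}$ and do not all vanish. Since $\mu<n-2$, the singularities are removable. Since $\mu>0$, this contradicts Liouville's theorem.

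The proof of \eqref{eqn-Pest} is the same, with Lemma \ref{lem-P} in place of Proposition \ref{prop-ker}.
\end{proof}

\begin{prop}\label{prop-nonlin}
For small $\e$ there is $U\in\mathcal X$, depending continuously on $\tau$, with $\|U\|\le C\e^{2n-4}$, such that $g=g_\e+h$, $\phi=\phi_\e+\tilde\psi$ and $B=\beta_{g_\e}(h)$ satisfy
\begin{equation}\label{eqn-mod}
\ric_g+\kappa\,d\phi\otimes d\phi+\delta_g^*B=Z_\lambda,\qquad \Delta_g\phi=0 .
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{eqn-mod} reads $\mathbb LU=-\mathcal P(g_\e,\phi_\e)-\mathcal R(U)$, where $\mathcal R$ collects the nonlinear terms. These involve $\phi$ only through $d\phi$, and $\rho^{-\mu}\le C\e^{-\mu}$. Hence, for $\|U\|,\|U'\|\le c\,\e^\mu$,
$$\|\mathcal R(U)-\mathcal R(U')\|_{1,\mu+2}\le C\e^{-\mu}\big(\|U\|+\|U'\|\big)\|U-U'\| .$$
By Lemmas \ref{lem-conf} and \ref{lem-err}, $\|\mathcal P(g_\e,\phi_\e)\|_{1,\mu+2}\le C\e^{2n-4}$. Since $2n-4>\mu$, Proposition \ref{prop-inv} and the contraction principle give a unique solution in a ball of radius $C\e^{2n-4}$. For fixed $\e$, the operators and the four constraints depend continuously on $\tau$. The fixed point therefore does too.
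\end{proof}

Note that $|h|\le C\e^{2n-4}\rho^{-\mu}\le C\e^{2n-4-\mu}$. So $g$ is a complete metric with $m+2$ asymptotically Euclidean ends, and $\phi$ has a limit along each of them. Both are smooth by elliptic regularity.

\section{The balancing condition}\label{sec-bal}

It remains to choose $\tau$ so that $\lambda$ and $B$ vanish. Let $\eta$ be a smooth function of $r_1$ which equals $1$ for $r_1\le r_*$ and $0$ for $r_1\ge2r_*$. For the solution of Proposition \ref{prop-nonlin}, we define
$$\mathcal F(\tau)=\int B(e_1)\,\Delta\eta\,dx ,$$
where the Laplacian is Euclidean. This is a continuous function of $\tau$. We first show that its leading term is the Coulomb force on the charge at $x_1$.

\begin{lem}\label{lem-force}
We have $\mathcal F(\tau)=2\kappa(n-2)^2|S^{n-1}|\,(\tau-\tau_*)\,\e^{2n-4}+O(\e^{3n-6})$.
\end{lem}

\begin{proof}
On the annulus $\{r_*\le r_1\le2r_*\}$ we have $Z_\lambda=0$. There the tensors $\gamma=g-dx^2$ and $B$ are $O(\e^{2n-4})$, and $\phi=\e^{n-2}V+O(\e^{2n-4})$, with derivatives. Thus \eqref{eqn-mod} gives
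\begin{equation}\label{eqn-flat}
D\ric(\gamma)+\kappa\,\e^{2n-4}\,dV\otimes dV+\delta^*B=O(\e^{3n-6}),
\end{equation}
where all operators are Euclidean. We apply to each term the functional
$$I(T)=\int\big(T-\tfrac12(\tr T)\,dx^2\big)(e_1,D\eta)\,dx .$$

The linearized Einstein tensor is divergence-free. Extending $\gamma$ smoothly over the inner ball, we see that $I(D\ric(\gamma))=0$. Since $D\eta$ is supported in the annulus, integration by parts gives $I(\delta^*B)=-\frac12\mathcal F(\tau)$.

Next, write $V=r_1^{2-n}+V_1$. The tensor $dV\otimes dV-\frac12|dV|^2dx^2$ is divergence-free away from the charges. So $-I(dV\otimes dV)$ is its flux, in the direction $e_1$, through any small sphere about $x_1$. The part quadratic in $r_1^{2-n}$ has zero flux by symmetry. Letting the radius tend to zero, we find
$$I(dV\otimes dV)=(n-2)|S^{n-1}|\,\partial_1V_1(x_1).$$
For $j\ge2$ we have $(x_1-x_j)\cdot e_1=\frac12|x_1-x_j|^2$. Hence $\partial_1V_1(x_1)=(n-2)(\tau-\tau_*)$, and the lemma follows from \eqref{eqn-flat}.
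\end{proof}

\begin{lem}\label{lem-van}
If $\e$ is small and $\mathcal F(\tau)=0$, then $\lambda=0$ and $B=0$.
\end{lem}

\begin{proof}
We apply $\beta_g$ to \eqref{eqn-mod}. By \eqref{eqn-bianchi},
\begin{equation}\label{eqn-PB}
P_gB=2\beta_g(Z_\lambda).
\end{equation}
The operator $P_g-P_{g_\e}:C^{2,\alpha}_\mu\to C^{0,\alpha}_{\mu+2}$ has norm $O(\e^{2n-4-\mu})$, so \eqref{eqn-Pest} also holds for $P_g$. The right hand side of \eqref{eqn-PB} is $O(\e^{-3}|\lambda|)$ and is supported in $\{\rho\le C\e\}$. Therefore
\begin{equation}\label{eqn-Best}
|B|\le C\,\e^{\mu-1}|\lambda|\,\rho^{-\mu}.
\end{equation}

Let $X^\e_\pm$ be the vector field whose components in the coordinates $x$ are $X_\pm(y_1)$, and let $Y_\pm=\eta X_\pm^\e$. As $g^1$ is a constant multiple of $y_1^*g_0$, we have $P_{g^1}X_\pm^\e=0$. Moreover, $\rho^i|\nabla^iY_\pm|\le C$ for $i\le2$. We pair \eqref{eqn-PB} with $Y_\pm$ and integrate by parts. There is no boundary term at the end $x_1$, because $B\in C^{2,\alpha}_{\mu+1}$ and $\mu>n-3$. Using \eqref{eqn-dual} and the convergence of $\e^{-2}g$ to $g_0$, we obtain
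\begin{equation}\label{eqn-pair}
\int B(P_gY_\pm)\,dv_g=2\int\beta_g(Z_\lambda)(Y_\pm)\,dv_g=2\e^{n-3}\big(\lambda_\pm+o(1)|\lambda|\big).
\end{equation}

We now estimate the left hand side. By Lemma \ref{lem-err} and Proposition \ref{prop-nonlin},
$$|(P_g-P_{g^1})Y_\pm|\le C\e^{2n-4}\rho^{-\mu-2}.$$
Since $2\mu+2>n$, we have $\int_{\{r_1\le2r_*\}}\rho^{-2\mu-2}\,dv_g\le C\e^{n-2\mu-2}$. By \eqref{eqn-Best}, this term contributes at most $C\e^{n-3}\e^{2n-4-\mu}|\lambda|$.

The remaining term $P_{g^1}Y_\pm$ is supported in the annulus $\{r_*\le r_1\le2r_*\}$. There $g$ and $g^1$ are Euclidean up to $O(\e^{2n-4})$, and Lemma \ref{lem-P} gives
$$P_{g^1}Y_+=-(\Delta\eta)\,e_1+O(\e^\mu),\qquad P_{g^1}Y_-=O(\e^\mu).$$
The main term contributes $-\mathcal F(\tau)=0$. By \eqref{eqn-Best} and \eqref{eqn-mu}, the errors contribute $O(\e^{2\mu-1})|\lambda|=o(\e^{n-3})|\lambda|$.

Thus \eqref{eqn-pair} yields $|\lambda|\le o(1)|\lambda|$. Hence $\lambda=0$ for small $\e$, and $B=0$ by \eqref{eqn-Best}.
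\end{proof}

We can now finish the construction.

\begin{proof}[Proof of Proposition \ref{prop-glue} and Theorem \ref{thm-main}]
Let $\e$ be small. By Lemma \ref{lem-force}, $\mathcal F(\tau_*/2)<0<\mathcal F(2\tau_*)$. So $\mathcal F$ has a zero $\tau$, and the same lemma shows that $\tau=\tau_*+O(\e^{n-2})$. For this $\tau$, Lemma \ref{lem-van} reduces \eqref{eqn-mod} to \eqref{eqn-main}.

The convergence statements hold for $(g_\e,\phi_\e)$, and they are preserved by a correction with $\|U\|\le C\e^{2n-4}$. In particular $\phi$ is not constant. Hence $(M,g,\phi)$ is a wormhole with $k=m+2$ ends, and $M$ is diffeomorphic to $S^n$ with $k$ points removed.
\end{proof}

\end{document}
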